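\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ext}{\operatorname{ext}}
\begin{document}

\title{The complexity of isometry between almost transitive, almost isometric Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove that linear isometry remains a universal orbit equivalence relation on a family of separable Banach spaces which are all almost transitive, all isometric preduals of $L_1$-spaces, and all at Banach--Mazur distance $1$ from one another. The proof uses infinite injective tensor products, together with results of Zielinski \cite{Z} and Krupski--Vejnar \cite{KV}.
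\end{abstract}

\section{Introduction}

Melleray \cite{M} showed that classifying separable Banach spaces up to isometry is as hard as classifying the orbits of an arbitrary Polish group action. There are two classical ways in which one might hope to make the problem easier. One is to prescribe the space up to arbitrarily small distortion. The other is to require so many isometries that all points of the unit sphere look alike. We show that the complexity does not drop even when both conditions are imposed together, and even among preduals of $L_1$-spaces. General references are \cite{K} for descriptive set theory and \cite{CFR} for transitivity properties of norms.

\medskip\noindent{\bf (A) Notation and definitions.}\\
Banach spaces are real, and an \emph{isometry} is a surjective linear isometry. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$, and $\ext B$ for the set of extreme points of a convex set $B$. The Hilbert cube $[0,1]^{\N}$, where $\N=\{1,2,\dots\}$, is denoted by $Q$. An \emph{absolute retract} is a compact space homeomorphic to a retract of $Q$.

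The Banach--Mazur distance $d(X,Y)$ is the infimum of $\|A\|\,\|A^{-1}\|$ over all isomorphisms $A\colon X\to Y$. The spaces $X,Y$ are \emph{almost isometric} if $d(X,Y)=1$. The space $X$ is \emph{transitive} if its isometry group acts transitively on $S_X$, and \emph{almost transitive} if every orbit is dense in $S_X$. It is an \emph{$L_1$-predual} if $X^*$ is isometric to some $L_1(\mu)$. By \cite{LL}, this holds exactly when, for every finite $F\subset X$ and every $\varepsilon>0$, some subspace of $X$ isometric to a space $\ell_\infty^n$ passes within $\varepsilon$ of each point of $F$.

We code a separable Banach space by choosing a sequence $(z_j)$ with dense linear span and listing the norms of the rational linear combinations of the $z_j$. One passes in a Borel way from these codes to closed subspaces of a universal space and back, preserving isometry types \cite{CDDK}. The choice of coding therefore does not affect our results.

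\medskip\noindent{\bf (B) Classification up to isometry.}\\
Let $E,E'$ be equivalence relations on standard Borel spaces. A \emph{Borel reduction} of $E$ to $E'$ is a Borel map $f$ such that $s\,E\,t\Leftrightarrow f(s)\,E'\,f(t)$. An \emph{orbit equivalence relation} is the relation induced by a Borel action of a Polish group. Among these there is a \emph{universal} one, to which all the others Borel reduce.

Building on work of Gao and Kechris \cite{GK}, Melleray \cite{M} proved that isometry of separable Banach spaces and the universal orbit equivalence relation Borel reduce to each other. Sabok \cite{S} obtained the same complexity for Choquet simplices, and Zielinski \cite{Z} obtained it for compact metrizable spaces, hence for isometry of $C(K)$-spaces. In particular, isometry of $L_1$-preduals is known to be universal. We use the following refinement of Zielinski's theorem.

\begin{thm*}[Zielinski \cite{Z}, Krupski--Vejnar \cite{KV}]
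For every orbit equivalence relation $E$ there is a Borel map $s\mapsto K_s$ into the hyperspace of compact subsets of $Q$ such that each $K_s$ is an absolute retract, and $s\,E\,t$ if and only if $K_s$ and $K_t$ are homeomorphic.
\end{thm*}

We also need one theorem of infinite-dimensional topology; see \cite{vM}.

\begin{thm*}[Edwards]
If $K$ is an absolute retract, then $K\times Q$ is homeomorphic to $Q$.
\end{thm*}

\noindent{\bf (C) Almost isometric and almost transitive spaces.}\\
Mazur's rotation problem, which goes back to Banach's book, asks whether every separable transitive Banach space is a Hilbert space. A positive answer would leave a single infinite-dimensional isometry type. Almost transitivity is the standard weakening of Mazur's hypothesis. It holds for $L_p[0,1]$, $1\le p<\infty$, and for the Gurarij space, and Lusky \cite{L2} proved that every separable Banach space is $1$-complemented in a separable almost transitive one.

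In several important cases, almost isometric spaces are isometric. This is so for $C(K)$-spaces, by the Amir--Cambern theorem \cite{A,Ca}. The Gurarij space, an almost transitive $L_1$-predual, was first known to be unique only up to almost isometry, and Lusky \cite{L1} later proved that it is unique up to isometry. More generally, an almost isometry class contains at most one separable Fra\"iss\'e space up to isometry \cite{FLMT}. Almost isometric spaces that are not isometric do exist; Piasecki \cite{P} describes such examples among preduals of $\ell_1$.

We know of no earlier determination of the complexity of isometry either on almost transitive spaces or inside an almost isometry class.

\medskip\noindent{\bf (D) Plan of the article and the main theorem.}\\
In Section~2 we associate with each separable space $X$ an almost transitive space $T(X)$, which depends only on the isometry type of $X$. The operation $T$ preserves almost isometry and the class of $L_1$-preduals. In Section~3 we build mutually almost isometric spaces $X$ from absolute retracts, and we recover each retract from the dual ball of $T(X)$. This gives the following result.

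\begin{thm*}
There is a separable Banach space $Y_0$ with the following property. For every orbit equivalence relation $E$ there is a Borel map $s\mapsto Y_s$ such that
\begin{enumerate}
\item each $Y_s$ is a separable almost transitive $L_1$-predual with $d(Y_s,Y_0)=1$;
\item $Y_s$ and $Y_t$ are isometric if and only if $s\,E\,t$.
\end{enumerate}
\end{thm*}

Some of the ideas are borrowed. Infinite tensor products with reference vectors are due to von Neumann \cite{vN}. Changing one factor at the expense of infinitely many others is the idea behind ``embezzlement'' in quantum information theory \cite{DH}, and it has a counterpart in the Connes--St{\o}rmer homogeneity theorem \cite{CS}. Marking a compact set by a sequence of isolated points is a device used in \cite{Z,KV}.

\section{Infinite injective tensor products}

All tensor products of Banach spaces are completed injective tensor products. Thus the norm of an algebraic tensor $z\in E_1\otimes\dots\otimes E_n$ is
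\[
\|z\|=\sup\{|(\varphi_1\otimes\dots\otimes\varphi_n)(z)| : \varphi_i\in B_{E_i^*}\},
\]
and each $\varphi_i$ may be restricted to a $1$-norming subset of $B_{E_i^*}$. This product is associative and commutative, and it respects isometric embeddings. The norm of a tensor product of vectors, of functionals or of operators is the product of their norms. We write $X^{\otimes n}$ for the product of $n$ copies of $X$.

Given Banach spaces $E_k$ and \emph{reference vectors} $y_k\in S_{E_k}$, $k\in\N$, put $Y_m=E_1\otimes\dots\otimes E_m$. We identify $Y_m$ with a subspace of $Y_{m+1}$ through the isometric embedding $z\mapsto z\otimes y_{m+1}$. The completion of $\bigcup_mY_m$ is denoted by $\bigotimes_k(E_k,y_k)$. It is the closed span of the tensors $\bigotimes_kz_k$ in which $z_k=y_k$ for all but finitely many $k$. This space is unchanged if we reorder the factors, group finitely many of them into one, or alter finitely many reference vectors. Summable alterations are harmless too.

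\begin{lem}\label{perturb}
Let $y_k,y'_k\in S_{E_k}$ satisfy $\sum_k\|y_k-y'_k\|<\infty$. Then there is an isometry $U\colon\bigotimes_k(E_k,y'_k)\to\bigotimes_k(E_k,y_k)$ such that, for all $m$ and all $z\in E_1\otimes\dots\otimes E_m$,
\[
\|U(z\otimes y'_{m+1}\otimes y'_{m+2}\otimes\cdots)-z\otimes y_{m+1}\otimes y_{m+2}\otimes\cdots\|
\le\|z\|\sum_{k>m}\|y_k-y'_k\|.
\]
\end{lem}

\begin{proof}
For $N\ge m$ let
\[
w_N=z\otimes y'_{m+1}\otimes\dots\otimes y'_N\otimes y_{N+1}\otimes y_{N+2}\otimes\cdots.
\]
Then $\|w_N\|=\|z\|$ and $\|w_{N+1}-w_N\|=\|z\|\,\|y_{N+1}-y'_{N+1}\|$. Define $U(z\otimes y'_{m+1}\otimes\cdots)=\lim_Nw_N$. The definitions for different $m$ agree, so $U$ extends to a linear isometric embedding satisfying the estimate.

Now apply the estimate to $z\otimes y_{m+1}\otimes\dots\otimes y_N$ and let $N\to\infty$. This shows that $z\otimes y_{m+1}\otimes\cdots$ lies in the closure of the range of $U$. Hence $U$ is onto.
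\end{proof}

Let $X\neq\{0\}$ be separable. Consider a sequence $(n_k,y_k)$, where $n_k\in\N$ and $y_k$ is a unit vector of $X^{\otimes n_k}$. Call it \emph{rich} if, for every $n$ and every nonempty relatively open subset $W$ of the unit sphere of $X^{\otimes n}$, there are infinitely many $k$ with $n_k=n$ and $y_k\in W$. Choose a rich sequence and set
\[
T(X)=\bigotimes_k(X^{\otimes n_k},y_k).
\]
This is a separable Banach space, and here $Y_m=X^{\otimes N_m}$ with $N_m=n_1+\dots+n_m$.

\begin{prop}\label{functor}
Let $X,X'$ be nonzero separable Banach spaces.
\begin{enumerate}
\item[(a)] The isometry type of $T(X)$ depends only on that of $X$, and not on the rich sequence.
\item[(b)] $T(X)$ is almost transitive.
\item[(c)] If $d(X,X')=1$, then $d(T(X),T(X'))=1$.
\item[(d)] If $X$ is an $L_1$-predual, so is $T(X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $(n_k,y_k)$ and $(n'_k,y'_k)$ be two rich sequences for $X$. We match their indices by back and forth. At step $j$, take the least unmatched index on one side, alternating sides. Match it with an unmatched index on the other side whose vector lies in the same tensor power, at distance less than $2^{-j}$. This gives a permutation $\pi$ with $n'_{\pi(k)}=n_k$ and $\sum_k\|y_k-y'_{\pi(k)}\|<\infty$. Reorder the factors and apply Lemma~\ref{perturb}.

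\smallskip
(b) By density, it is enough to treat unit vectors $v,w\in Y_m$ for some $m$. Let $\varepsilon>0$. By richness there are distinct indices $k(j)>m$, $j\in\Z\setminus\{0\}$, with $n_{k(j)}=N_m$ and
\[
\sum_{j<0}\|y_{k(j)}-v\|+\sum_{j>0}\|y_{k(j)}-w\|<\varepsilon.
\]
Replace $y_{k(j)}$ by $v$ for $j<0$ and by $w$ for $j>0$, keeping the other reference vectors. Let $Y'$ be the resulting infinite product, and let $v',w'$ be the copies of $v,w\in Y_m$ in $Y'$. Lemma~\ref{perturb} gives an isometry $U\colon Y'\to T(X)$ with $\|Uv'-v\|<\varepsilon$ and $\|Uw'-w\|<\varepsilon$.

In $Y'$, group the first $m$ factors into one and label it $0$. Give the label $j$ to the factor $k(j)$. We now have a copy of $X^{\otimes N_m}$ for each $j\in\Z$. Let $S$ move the content of the factor $j+1$ to the factor $j$, for all $j\in\Z$, and leave the unlabelled factors alone.

The condition that the entry is $v$ for all sufficiently negative $j$, and $w$ for all sufficiently large $j$, is preserved by $S$ and by its inverse. On any finite tensor product, $S$ only relabels factors. It therefore defines an isometry of $Y'$. On the labelled factors, with the factor $0$ underlined, we have
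\[
S(\cdots\otimes v\otimes v\otimes\underline{v}\otimes w\otimes w\otimes\cdots)
=\cdots\otimes v\otimes v\otimes\underline{w}\otimes w\otimes w\otimes\cdots.
\]
Thus $Sv'=w'$, and $\|USU^{-1}v-w\|<2\varepsilon$.

\smallskip
(c) Choose $(n_k)$ so that each value occurs for infinitely many even $k$ and for infinitely many odd $k$. Given $\varepsilon>0$, choose isomorphisms $A_k\colon X\to X'$ with
\[
\prod_k(\|A_k\|\,\|A_k^{-1}\|)^{n_k}<1+\varepsilon.
\]
For even $k$, choose unit vectors $y_k$ that form a rich sequence for $X$. For odd $k$, choose unit vectors $y'_k$ that form a rich sequence for $X'$. Then choose the remaining unit vectors, and scalars $c_k>0$, so that $R_k=c_kA_k^{\otimes n_k}$ sends $y_k$ to $y'_k$ for every $k$. Both full sequences are rich, so by (a) they define $T(X)$ and $T(X')$.

We have $\|R_k\|\ge1$, $\|R_k^{-1}\|\ge1$ and $\prod_k\|R_k\|\,\|R_k^{-1}\|<1+\varepsilon$. The operators $R_1\otimes\dots\otimes R_m$ are compatible with the inclusions. They extend to an isomorphism $R\colon T(X)\to T(X')$ with $\|R\|\,\|R^{-1}\|<1+\varepsilon$.

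\smallskip
(d) Use the characterization recalled in (A). It passes to finite injective tensor products, because these respect subspaces and $\ell_\infty^a\otimes\ell_\infty^b=\ell_\infty^{ab}$. It also passes to closures of increasing unions.
\end{proof}

\section{The computation}

The space $T(X)$ contains many copies of $X$, and its isometries move them around. We need spaces $X$ that can still be recognized in $T(X)$. They will be recognized through linear dependences between limits of extreme points of the dual ball.

\medskip
Let $L$ be an infinite compact metrizable space and $u\colon L\to[1,2]$ a continuous function. For $s,t\in L$ define the probability measure
\[
\mu_{s,t}=\frac{u(s)\delta_s+u(t)\delta_t}{u(s)+u(t)}.
\]
Note that $\mu_{s,s}=\delta_s$. Fix a sequence $(s_n,t_n)$ all of whose tails are dense in $L^2$, write $\mu_n=\mu_{s_n,t_n}$, and put
\[
X(L,u)=\{a\in\ell_\infty : a_n-\mu_n(f)\to0\text{ for some }f\in C(L)\}.
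\]

The cluster values of $(\mu_n(f))$ are exactly the numbers $\mu_{s,t}(f)$, so $\limsup_n|\mu_n(f)|=\|f\|$. Hence $a$ determines $f$; we call this function $f_a$, and we have $\|f_a\|\le\|a\|$. Moreover, $X(L,u)$ is the preimage in $\ell_\infty$ of an isometric copy of $C(L)$ in $\ell_\infty/c_0$. It is therefore a separable Banach space containing $c_0$.

Let $e_n$ be the $n$th coordinate functional. We regard a measure $\mu\in M(L)=C(L)^*$ as the functional $a\mapsto\mu(f_a)$.

\begin{lem}\label{blocks}
\begin{enumerate}
\item[(a)] $X(L,u)^*=\ell_1\oplus_1M(L)$ isometrically, so $X(L,u)$ is an $L_1$-predual. The weak$^*$ closure of $\{\pm e_n:n\in\N\}$ is
\[
Z=\{\pm e_n:n\in\N\}\cup\{\pm\mu_{s,t}:s,t\in L\}.
\]
\item[(b)] The isometry type of $X(L,u)$ does not depend on the sequence $(s_n,t_n)$.
\item[(c)] If $h\colon L\to L'$ is a homeomorphism and $\|u'\circ h-u\|\le\eta<1$, then
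\[
d(X(L,u),X(L',u'))\le\frac{1+\eta}{1-\eta}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) The restriction of a functional to $c_0$ is given by some $\alpha\in\ell_1$. After subtracting $\sum\alpha_ne_n$, the functional vanishes on $c_0$, so it is given by a measure $\mu$. Its norm is at most $\|\alpha\|_1+\|\mu\|$.

For the reverse inequality, take $f\in B_{C(L)}$ and test the functional on the sequence equal to $\operatorname{sign}\alpha_n$ for $n\le N$ and to $\mu_n(f)$ for $n>N$. Then let $N\to\infty$ and take the supremum over $f$.

Finally, if $n_j\to\infty$ and $(s_{n_j},t_{n_j})\to(s,t)$, then $e_{n_j}\to\mu_{s,t}$ weak$^*$. This gives the description of $Z$.

\smallskip
(b) Given two such sequences, back and forth provides a permutation of $\N$ after which the distance between their $n$th terms tends to $0$. For each $f$, the function $(s,t)\mapsto\mu_{s,t}(f)$ is uniformly continuous. So the corresponding permutation of coordinates carries one space onto the other.

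\smallskip
(c) Identify $L'$ with $L$ through $h$, and use the same sequence $(s_n,t_n)$ for both spaces. On $[1,2]^2$, the absolute values of the two partial derivatives of $x/(x+y)$ add up to at most $1/2$. Hence $\|\mu'_n-\mu_n\|\le\eta$. The formula
\[
(Aa)_n=a_n+(\mu'_n-\mu_n)(f_a)
\]
defines a linear bijection from $X(L,u)$ onto $X(L',u')$ with $\|Aa-a\|\le\eta\|a\|$.
\end{proof}

We now introduce an invariant. For any Banach space $Y$, let $C_Y$ be the weak$^*$ closure of $[-1,1]\cdot\ext B_{Y^*}$, and let $\Gamma_Y=\R\cdot C_Y$. A \emph{line} will mean a one-dimensional linear subspace. Two distinct lines contained in $\Gamma_Y$ are \emph{adjacent} if their span contains a third line of $\Gamma_Y$. A \emph{clique} is a set of pairwise adjacent lines. The adjoint of an isometry preserves all these notions.

Until the end of Proposition~\ref{cliques}, let $X=X(L,u)$ and $Y=T(X)$. A functional on $X^{\otimes N}$ is called \emph{elementary} if it has the form
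\[
c\,\zeta_1\otimes\dots\otimes\zeta_N,\qquad c\in\R,\quad\zeta_i\in Z.
\]
Its norm is $|c|$. The restriction to $Y_m$ of an elementary functional on $Y_{m+1}$ is elementary.

\begin{lem}\label{cone}
A functional $\Phi\in Y^*$ belongs to $\Gamma_Y$ if and only if its restriction to every $Y_m$ is elementary.
\end{lem}

\begin{proof}
Let $D$ be the set of all $\Phi\in B_{Y^*}$ whose restrictions are all elementary. We show that $D=C_Y$.

Since $Z$ is weak$^*$ compact, so is the set of elementary functionals of norm at most $1$ on $Y_m$. Thus $D$ is weak$^*$ compact, and it is stable under multiplication by $[-1,1]$.

The set $Z$ is compact, symmetric and $1$-norming. So for every $k$, some tensor product of $n_k$ elements of $Z$ takes the value $1$ at $y_k$. Tensoring with these, we extend any elementary functional of norm one on $Y_m$ to an element of $D$. Hence $D$ is $1$-norming, and its weak$^*$ closed convex hull is $B_{Y^*}$. By Milman's theorem $\ext B_{Y^*}\subset D$, so $C_Y\subset D$.

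For the converse, put $N=N_m$. The functionals $e_\nu=e_{\nu_1}\otimes\dots\otimes e_{\nu_N}$, $\nu\in\N^N$, identify $Y_m$ isometrically with a subspace of $\ell_\infty(\N^N)$. This subspace contains the indicator function $1_\nu$ of each point $\nu$. Suppose that $\Psi\in B_{Y_m^*}$ and $\Psi(1_\nu)=1$. If $z\in B_{Y_m}$ and $e_\nu(z)=0$, then $\|1_\nu\pm z\|\le1$, whence $\Psi(z)=0$. So $\Psi=e_\nu$, and $e_\nu$ is an extreme point of $B_{Y_m^*}$.

The extensions of $e_\nu$ in $B_{Y^*}$ form a nonempty weak$^*$ compact face. By the Krein--Milman theorem, one of them is an extreme point of $B_{Y^*}$. If $\Phi\in D$, then by Lemma~\ref{blocks}(a) the restriction $\Phi|_{Y_m}$ is a weak$^*$ limit of functionals $c\,e_\nu$ with $|c|\le1$. So $\Phi$ can be approximated on any finite subset of any $Y_m$ by elements of $[-1,1]\cdot\ext B_{Y^*}$. As $\bigcup_mY_m$ is dense, $\Phi\in C_Y$.
\end{proof}

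Number the successive copies of $X$ in $Y$ by $i=1,2,\dots$. If $0\ne\Phi\in\Gamma_Y$, then for large $m$ its restriction to $Y_m$ is a nonzero elementary functional. The line $\R\zeta_i$ spanned by the $i$th factor of this restriction is well defined and does not depend on $m$. We call it the $i$th \emph{coordinate} of $\Phi$. Two such functionals with the same coordinates are proportional.

Fix $i$. For $N_m\ge i$, write $Y_m=X\otimes Y_m^i$ by singling out the $i$th copy of $X$. The inclusions $Y_m\subset Y_{m+1}$ act only on the second factor. Hence $Y=X\otimes Y^i$, where $Y^i$ is the completion of $\bigcup_mY^i_m$.

Let $\mathcal E_i$ be the set of norm-one functionals on $Y^i$ whose restrictions to all the $Y_m^i$ are elementary. Lemma~\ref{cone} has the following consequences.
\begin{itemize}
\item Every nonzero $\Phi\in\Gamma_Y$ is a multiple of $\zeta\otimes\Theta$, for some $\zeta\in Z$ and $\Theta\in\mathcal E_i$. Up to sign, $\Theta$ determines and is determined by the coordinates of $\Phi$ other than the $i$th.
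\item For $\Theta\in\mathcal E_i$ and $\chi\in X^*$, we have $\chi\otimes\Theta\in\Gamma_Y$ if and only if $\chi\in\R Z$.
\end{itemize}

\begin{prop}\label{cliques}
The infinite maximal cliques of $\Gamma_Y$ are exactly the sets
\[
\mathcal C(i,\Theta)=\{\R(\delta_s\otimes\Theta):s\in L\},\qquad i\in\N,\quad\Theta\in\mathcal E_i.
\]
For $s\ne t$, the span of $\delta_s\otimes\Theta$ and $\delta_t\otimes\Theta$ contains exactly one further line of $\Gamma_Y$, namely $\R(\mu_{s,t}\otimes\Theta)$.
\end{prop}

\begin{proof}
First, adjacent lines differ in exactly one coordinate. Suppose that two lines differ at $i$ and also at some other index. They are then spanned by $\zeta\otimes\Theta$ and $\zeta'\otimes\Theta'$, where $\zeta,\zeta'\in X^*$ are linearly independent and so are $\Theta,\Theta'\in(Y^i)^*$. A combination of the two with both coefficients nonzero has rank two as a bilinear form on $X\times Y^i$. So it does not belong to $\Gamma_Y$.

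Next, within a clique, all pairs of lines differ at the same index. Indeed, suppose that a line $\ell$ differed from $\ell'$ only at $i$, and from $\ell''$ only at $j\ne i$. Then $\ell'$ and $\ell''$ would differ at both $i$ and $j$, and would not be adjacent.

An infinite clique therefore consists of lines $\R(\zeta\otimes\Theta)$ with $i$ and $\Theta\in\mathcal E_i$ fixed. Two such lines are adjacent exactly when the corresponding lines $\R\zeta$ are adjacent in $\R Z$, in the same sense. It remains to describe adjacency in $\R Z\subset\ell_1\oplus_1M(L)$. Below, all combinations have two nonzero coefficients.
\begin{itemize}
\item A combination of $e_n$ with an element of $Z\setminus\{\pm e_n\}$ is never in $\R Z$. So $\R e_n$ is adjacent to no line.
\item Let $s\ne t$. A combination of $\mu_{s,t}$ with a measure in $Z$ whose support misses $\{s,t\}$ charges at least three points. A combination of $\mu_{s,t}$ with $\mu_{s,r}$, where $r\notin\{s,t\}$, either charges three points or is a nonzero multiple of $u(t)\delta_t-u(r)\delta_r$, which changes sign. None of these belongs to $\R Z$. So $\R\mu_{s,t}$ is adjacent only to $\R\delta_s$ and $\R\delta_t$.
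\item For $s\ne t$, the span of $\delta_s$ and $\delta_t$ contains exactly three lines of $\R Z$, spanned by $\delta_s$, $\delta_t$ and $\mu_{s,t}$.
\end{itemize}
It follows that each $\mathcal C(i,\Theta)$ is a clique, and that every infinite clique is contained in one of them. Two sets $\mathcal C(i,\Theta)$ that share two lines are equal, so each of them is maximal. The last assertion of the proposition is the third item above.
\end{proof}

We can now recover $L$, and $u$ up to a constant factor.

\begin{thm}\label{rigid}
If $T(X(L,u))$ and $T(X(L',u'))$ are isometric, then there are a homeomorphism $h\colon L\to L'$ and a constant $c>0$ such that $u'\circ h=cu$.
\end{thm}

\begin{proof}
Call the two spaces $Y$ and $Y'$. Let $A\colon Y^*\to(Y')^*$ be the adjoint of an isometry from $Y'$ onto $Y$. Choose a clique $\mathcal C(i,\Theta)$ of $\Gamma_Y$; one exists because $\Gamma_Y\ne\{0\}$. By Proposition~\ref{cliques}, its image under $A$ is a clique $\mathcal C(i',\Theta')$ of $\Gamma_{Y'}$. Since $A$ preserves norms, there are a bijection $h\colon L\to L'$ and signs $\sigma(s)=\pm1$ with
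\[
A(\delta_s\otimes\Theta)=\sigma(s)\,\delta_{h(s)}\otimes\Theta'\qquad(s\in L).
\]

The left-hand side is weak$^*$ continuous in $s$. The map $(\sigma,s')\mapsto\sigma\delta_{s'}\otimes\Theta'$ is a weak$^*$ continuous injection of the compact space $\{\pm1\}\times L'$, hence a homeomorphism onto its image. So $h$ is continuous, and therefore a homeomorphism.

For $s\ne t$, the map $A$ sends the third line in the span of $\delta_s\otimes\Theta$ and $\delta_t\otimes\Theta$ to the third line in the span of their images. Thus
\[
\sigma(s)u(s)\delta_{h(s)}+\sigma(t)u(t)\delta_{h(t)}
\quad\text{is proportional to}\quad
u'(h(s))\delta_{h(s)}+u'(h(t))\delta_{h(t)}.
\]
Taking absolute values of the coefficients gives $u'(h(s))/u(s)=u'(h(t))/u(t)$.
\end{proof}

It remains to choose $L$ and $u$. For a nonempty compact set $K\subset Q$, define
\[
L_K=K\times Q,\qquad u_K(x,q)=2-\sum_{j=1}^\infty2^{-j}q_j,\qquad Y(K)=T(X(L_K,u_K)).
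\]
The function $u_K$ takes its values in $[1,2]$ and attains its maximum exactly on $K\times\{0\}$. So $K$ can be read off from the pair $(L_K,u_K)$. When $K$ is an absolute retract, we shall see that this information disappears under an arbitrarily small perturbation of $u_K$.

\begin{thm}\label{family}
Let $K,K'$ be nonempty compact subsets of $Q$.
\begin{enumerate}
\item[(a)] $Y(K)$ is a separable almost transitive $L_1$-predual.
\item[(b)] $Y(K)$ and $Y(K')$ are isometric if and only if $K$ and $K'$ are homeomorphic.
\item[(c)] If $K$ and $K'$ are absolute retracts, then $d(Y(K),Y(K'))=1$.
\item[(d)] There is a Borel map that assigns to each $K$ a code for $Y(K)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) This follows from Lemma~\ref{blocks}(a) and Proposition~\ref{functor}(b),(d).

\smallskip
(b) If $g\colon K\to K'$ is a homeomorphism, then $g\times\mathrm{id}_Q$ carries $(L_K,u_K)$ to $(L_{K'},u_{K'})$. Lemma~\ref{blocks}(b) and Proposition~\ref{functor}(a) show that $Y(K)$ and $Y(K')$ are isometric.

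Conversely, suppose that these spaces are isometric. The homeomorphism given by Theorem~\ref{rigid} maps the set where $u_K$ is maximal onto the set where $u_{K'}$ is maximal. That is, it maps $K\times\{0\}$ onto $K'\times\{0\}$.

\smallskip
(c) Fix $N$ and write $Q=[0,1]^N\times Q_N$, where $Q_N$ is the product of the remaining intervals. By Edwards' theorem, $K\times Q_N$ and $K'\times Q_N$ are both homeomorphic to $Q$. So there is a homeomorphism $h\colon L_K\to L_{K'}$ that preserves the coordinates $q_1,\dots,q_N$. It satisfies $\|u_{K'}\circ h-u_K\|\le2^{-N}$.

Since $N$ is arbitrary, Lemma~\ref{blocks}(c) shows that $X(L_K,u_K)$ and $X(L_{K'},u_{K'})$ are almost isometric. Now apply Proposition~\ref{functor}(c).

\smallskip
(d) The Kuratowski--Ryll-Nardzewski selection theorem \cite{K} gives Borel maps $K\mapsto(s_n(K),t_n(K))$ such that every tail of this sequence is dense in $L_K^2$. Fix a dense sequence $(f_j)$ in $C(Q\times Q)$. Let $x_{2j-1}(K)$ be the $j$th unit vector of $c_0$, and let $x_{2j}(K)=(\mu_n(f_j|_{L_K}))_n$. By Tietze's theorem these vectors span a dense subspace of $X(L_K,u_K)$. Each of their coordinates is a Borel function of $K$.

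Consider a formal rational linear combination $\tau$ of expressions $x_{j_1}\otimes\dots\otimes x_{j_n}$ of a common length $n$. It has a value
\[
\tau(K)\in X(L_K,u_K)^{\otimes n}\subset\ell_\infty(\N^n).
\]
The coordinates of $\tau(K)$ are Borel in $K$, and so is its norm, which is the supremum of their absolute values.

Enumerate all these formal combinations as $(\tau_k)$, each one infinitely often, and let $n_k$ be the length of $\tau_k$. Put $y_k(K)=\tau_k(K)/\|\tau_k(K)\|$ if $\tau_k(K)\ne0$, and let $y_k(K)$ be the constant function $1$ otherwise. This is a rich sequence, and the coordinates of its terms are Borel in $K$.

Finally, the values of the formal combinations of lengths $N_1,N_2,\dots$, listed in a fixed order, form a dense sequence in $Y(K)$. Any rational combination of finitely many of them lies in a space $Y_m$, with $m$ independent of $K$, and has Borel coordinates there. Its norm is therefore a Borel function of $K$.
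\end{proof}

To prove the main theorem, let $Y_0=Y(K_0)$, where $K_0$ is a single point. Given an orbit equivalence relation $E$, take the absolute retracts $K_s$ provided by the theorem of Zielinski and Krupski--Vejnar, and put $Y_s=Y(K_s)$. Theorem~\ref{family} gives all the required properties. Combining this with the upper bound of \cite{M}, we obtain the exact complexity.

\begin{thm}
Isometry between the separable almost transitive $L_1$-preduals that are almost isometric to $Y_0$ is Borel bireducible with the universal orbit equivalence relation. Consequently, the same holds for isometry between separable almost transitive spaces, and for isometry within the almost isometry class of $Y_0$.
\end{thm}

In particular, these spaces cannot be classified by countable structures. Yet for any free ultrafilter on $\N$ their ultrapowers are all isometric, and this common ultrapower is transitive \cite[Fact~1.6]{CFR}. So Lusky's uniqueness theorem for the Gurarij space fails as badly as it can for another almost transitive $L_1$-predual.

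These results do not settle Mazur's rotation problem. Our spaces contain $c_0$ isometrically, so they are not smooth, whereas every separable transitive space is smooth. What the theorem shows is that passing from one orbit to dense orbits takes us from a class conjectured to contain only Hilbert spaces to a class as complicated as that of all separable Banach spaces. We do not know the complexity of isometry in the intermediate class of spaces whose isometry group has a comeagre orbit on the sphere, a class that contains both $L_p[0,1]$ and the Gurarij space.

\end{document}
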